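\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\numberwithin{equation}{section}

\title[Vacuum amplitude of the $N=2$ superstring]
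{The vacuum amplitude of the $N=2$ superstring on a four-torus in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The genus $g$ vacuum amplitude of the $N=2$ superstring on a flat
four-torus is the integral, over the moduli space of curves, of a theta
series weighted by the resultant of two holomorphic differentials. We
evaluate it for all $g\ge 2$ and all tori. It equals a genus one
integral: the theta lift to the Mukai lattice of the $(g-1)$-st power of
an almost holomorphic modular form of weight $4$. As consequences, we
prove the Ooguri--Vafa formula for $T^2\times\R^2$ and find its constant,
show that the Eisenstein series conjectured by Obers and Pioline does not
give the amplitude of a compact torus, and obtain the $(2g)!$ growth
predicted by Shenker.
\end{abstract}
\maketitle

\section{Introduction}

The genus $g$ term of a string vacuum amplitude is the integral of a
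canonical measure over a moduli space of curves or supercurves. For the
type II superstring in flat space, Felder, Kazhdan and Polishchuk
\cite{FKP1} proved that this measure is regular for $g\le 11$, and
Deligne later removed the restriction on the genus (see \cite{FKP2}).
The goal behind such results is to evaluate the integrals and to
understand the series which they form. Explicit calculations with this
measure have been concentrated in genus $2$ and $3$, see \cite{DP,DFS}.
Moreover, its integral is expected to vanish, so a nontrivial genus
expansion has to be sought in other amplitudes.

A basic example is the vacuum amplitude $F_g$ of the critical $N=2$
superstring, whose target has real dimension four. Berkovits and Vafa
\cite{BV1} integrated out the odd moduli and wrote $F_g$ as an integral
over $\MM_g$. They also identified it with the genus $g$ coefficient of
the coupling $R^4H^{4g-4}$ of the type II superstring, which makes it a
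test of string dualities in every genus \cite{BV2}. For a flat torus the
integrand is a theta series weighted by the resultant of two holomorphic
differentials. This resultant is also the determinant of the Massey
product which controls the second variation of the superperiod map in
\cite{FKP1} (see Remark \ref{res-rem}).

Ooguri and Vafa \cite{OV} used conformal field theory to derive a
differential equation for $F_g$, the {\it harmonicity equation}. From it
they obtained a formula for the degenerate target $T^2\times\R^2$, up to
an unknown constant in each genus. For a compact torus, Obers and Pioline
\cite[Conj.\ 11]{OP} conjectured that the answer is an Eisenstein series
for $SO(4,4)$. We know of no evaluation of $F_g$ on a compact torus for
any $g\ge 3$.

Our main result is a closed formula for $F_g$, valid for every $g\ge 2$
and every flat torus $X=\C^2/\Lambda$ with a $B$-field (see Theorem
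\ref{main-thm}):
\begin{equation}\label{main-eq}
F_g(X)=\frac12\int_{\FF}\ \sum_{v\in H^{ev}(X,\Z)}\frac1{(g-1)!}
\left(\frac{y^4\,h(\tau)\,\ov{Z(v)}^{\,4}}{V^2}\right)^{g-1}
e^{-\pi i\bar\tau|v_+|^2+\pi i\tau|v_-|^2}\,dx\,dy .
\end{equation}
Here $\tau=x+iy$ runs through the fundamental domain $\FF$ of
$SL_2(\Z)$, $V$ is the volume of $X$, and $Z(v)$ is the central charge of
the Mukai vector $v$. The function
\begin{equation}\label{h-eq}
h(\tau)=\frac1{2\pi i\,y^2}\,\frac{\pa}{\pa\tau}
\Bigl(y^2G_2(\tau)+\frac{y}{8\pi}\Bigr),\qquad
G_2(\tau)=-\frac1{24}+\sum_{m\ge1}\sigma_1(m)e^{2\pi im\tau},
\end{equation}
is an almost holomorphic modular form of weight $4$.

Thus, an integral over $\MM_g$ for the Narain lattice equals an integral
over $\MM_{1,1}$ for the lattice related to it by triality. In genus one
such a triality is known, see \cite{KOP}. One-loop expressions for
related couplings on $K3\times T^2$ were proposed in \cite{AHN} on the
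basis of string duality, which we do not assume. The holomorphic part of
$h^{g-1}$ is, up to a factor, the series of Bryan and Leung \cite{BL}
counting genus $g$ curves on abelian surfaces.

We give three applications (see Corollary \ref{app-cor}). When one
factor of a product of two elliptic curves becomes large, we recover the
Ooguri--Vafa formula together with its constant. The Obers--Pioline
conjecture, read as a statement about $F_g$, fails for every $g\ge4$.
Finally, on tori of large volume $F_g$ grows like $C^g(2g)!$, which is
the behavior that Shenker \cite{Sh} predicted for closed strings.

We take the integral over $\MM_g$ as the definition of $F_g$. Its
derivation from the integral over supermoduli and its relation to type II
couplings are physical arguments of \cite{BV1}; we neither use nor
reprove them.

Here is the plan of the paper. In Section \ref{measure-sec} we define the
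measure and show that its integral converges. In Section \ref{lift-sec}
we view both sides of \eqref{main-eq} as automorphic forms on
$\operatorname{Spin}(4,4)$. In Section \ref{harm-sec} we prove the
harmonicity equation. The main idea is to factor the resultant into a
form on the Siegel space and a power of the derivative of the Ceresa
normal function. In Section \ref{loc-sec} we find the asymptotics of
certain Fourier coefficients of $F_g$: the measure concentrates on curves
with $g-1$ elliptic tails, and each tail contributes a factor $h$. In
Section \ref{unique-sec} we show that these two pieces of information
determine $F_g$. Section \ref{app-sec} contains the applications.

\subsection*{Conventions}
Throughout, $g\ge2$ and $k=4g-4$. Moduli spaces are treated as orbifolds,
so an integral over $\MM_{1,1}$ is half of the integral over $\FF$. For
holomorphic top forms $\psi=a\,dz_1\cdots dz_n$ and
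$\psi'=b\,dz_1\cdots dz_n$, we write $\psi\ov{\psi'}$ for $a\bar b$ times
the Lebesgue measure. For a positive matrix $Y$ we set
$|p|_Y^2=\bar p\cdot Yp$. The letters $c$ and $M$ denote small and large
positive constants, and $\lesssim$ means inequality up to a constant
factor.

\section{The measure on the moduli space}\label{measure-sec}

\subsection{The chiral form}

Let $C$ be a curve of genus $g$ with a symplectic basis $(A_j,B_j)$ of
homology. Let $\om_1,\dots,\om_g$ be the normalized basis of
$E=H^0(C,\om_C)$, let $\tau$ be the period matrix, and put $Y=\Im\tau$.
We identify $E$ with $\C^g$ by $A$-periods, so that $p\in\C^g$ has
$B$-periods $\tau p$. Set $\theta=d\tau$. By Rauch's formula, the
cotangent vector $\theta_{ij}$ is a constant multiple of $\om_i\om_j$.

\begin{lemma}\label{W-lem}
Regard $\theta_{ij}=\theta_{ji}$ as independent odd variables. There is a
unique polynomial $W(p,\eta,\theta)$, where $p,\eta\in\C^g$, such that
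\begin{equation}\label{W-eq}
p_l\,W=(-1)^{l-1}\bigwedge_{i=1}^g(\theta p)_i\we
\bigwedge_{j\ne l}(\theta\eta)_j\qquad(l=1,\dots,g).
\end{equation}
It has degree $g-1$ in each of $p$ and $\eta$, is invariant under $SL_2$
acting on the pair $(p,\eta)$, and satisfies
\begin{equation}\label{cov-eq}
W(p,\eta,A^t\theta A)=\det(A)^2\,W(Ap,A\eta,\theta),\qquad A\in GL_g.
\end{equation}
For independent $p,\eta$ it is the product of a basis of the span of all
$(\theta p)_i$ and $(\theta\eta)_i$. In particular,
$(\theta p)_iW=(\theta\eta)_iW=0$.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{W-eq} form a vector which transforms under
$GL_g$ like $p$, with an extra factor $\det^2$. At the first two basis
vectors it equals $p$ times
$\pm\theta_{11}\theta_{12}\theta_{22}\prod_{j\ge3}\theta_{1j}\theta_{2j}$.
Hence it is always proportional to $p$, and the ratio is a polynomial
since the $p_l$ are coprime. The remaining assertions follow from this
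value, which is invariant under $SL_2\subset GL_g$.
\end{proof}

Covariants of this kind are familiar from the theory of holomorphic forms
on Siegel modular varieties \cite{We}. From now on we view $W$ as a
$(2g-1)$-form on the Teichm\"uller space.

Choose locally a base point $o\in C$ and loops at $o$ representing the
$A_j$, and consider the iterated integrals
$I_j(p,\eta)=\int_{A_j}(\int_op)\,\eta$. Since
$I_j(p,\eta)+I_j(\eta,p)=p_j\eta_j$ is constant, the vector of $1$-forms
$dI=(dI_j)$ is skew-symmetric in $p,\eta$. Define a $(g-2)$-form $N$ and
the {\it chiral form} $\Psi$ by
\[
N(\xi_3,\dots,\xi_g)=\det\bigl(p,\eta,dI(\xi_3),\dots,dI(\xi_g)\bigr),
\qquad \Psi(p,\eta)=W\we N .
\]
Then $\Psi$ is a holomorphic top form. As a polynomial it is
$SL_2$-invariant and has degree $2g-2$ in each of $p$ and $\eta$.

\begin{lemma}\label{intr-lem}
The ratio $\Psi(p,\eta)/(\om_1\we\dots\we\om_g)$ depends only on the
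curve $C$ and the differentials $p,\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{W-lem}, only the values of $N$ on vectors $\xi$ with
$\theta(\xi)p=\theta(\xi)\eta=0$ matter. Along such $\xi$ all periods of
$p$ and $\eta$ are constant to first order. Hence the variations
$\dot z_1,\dot z_2$ of the abelian integrals $\int_op$ and $\int_o\eta$,
taken in a smooth trivialization fixing $o$, are single-valued and vanish
at $o$. The {\it adjoint form} $\adj(\xi)=\dot z_1\eta-\dot z_2p$ of
\cite{CP} is the contraction of $dz_1\we dz_2$ with $\xi$. So it is
holomorphic, and modulo $p,\eta$ it is independent of all choices.
Integration by parts shows that its $A$-periods are $dI(\xi)$. Thus, on
these vectors $N\cdot\om_1\we\dots\we\om_g$ is intrinsic. It remains to
use \eqref{cov-eq}.
\end{proof}

\begin{remark}\label{res-rem}
The following interpretation is not used in the proofs. If $p$ and $\eta$
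have no common zeros, the Koszul complex
$0\to\mathcal O_C\to\om_C^{\oplus2}\to\om_C^2\to0$ is exact, and $\adj$
is dual to the resulting map $H^0(\om_C^2)\to H^1(\mathcal O_C)$. So
$\Psi$ is the determinant of the cohomology of this complex, that is, the
resultant of $p$ and $\eta$. Let $L$ be a theta-characteristic without
sections. The formula of \cite[Sec.\ 7]{FKP1} diagonalizes the Massey
product $m_3(p,\cdot,\eta)\colon H^1(L^{-1})\to H^0(\om_C\otimes L)$,
the entries being, up to sign, the values of $\eta$ at the zeros of $p$.
Hence its determinant is the same resultant, up to a scalar.
\end{remark}

\subsection{Behavior near the boundary}\label{chart-sec}

We cover $\ov\MM_g$ by finitely many {\it charts} $\UU$. These are small
polydiscs centered at stable curves, with coordinates which include the
plumbing parameters $q_e$ of the nodes $e$. Put $T_e=-\log|q_e|$. Given a
spanning tree of the dual graph, we take as $A$-cycles the $A$-cycles of
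the normalized components and the vanishing cycles of the edges outside
the tree. Let $\gamma_e\in\Z^g$ be the class of the vanishing cycle of
$e$, and set $p_e=\gamma_e\cdot p$. Note that $\gamma_e=0$ for a
separating node. The $\om_j$ extend to a basis of sections of the
dualizing sheaf, and
\begin{equation}\label{tau-eq}
\tau=\tau^0+\sum_e\frac{\log q_e}{2\pi i}\,\gamma_e\gamma_e^t ,
\end{equation}
with $\tau^0$ holomorphic near the closure of $\UU$ (see \cite{Fay}). We
take the charts so small that $Y$ is comparable with
$1+\sum T_e\gamma_e\gamma_e^t$, and that every $w\in\Z[i]^g$ with
$|w|_Y^2\le3$ has $w_e=0$ for all $e$.

\begin{lemma}\label{bdry-lem}
(i) There are integers $n_{je}$ and bilinear forms $I_j^0$, holomorphic
on $\UU$, with
\[
I_j(p,\eta)=I_j^0(p,\eta)+\sum_en_{je}(p_e\eta_j-\eta_ep_j)
\frac{\log q_e}{2\pi i}.
\]
If $A_j$ is the vanishing cycle of $e$ and $p_j=\eta_j=0$, then
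$I_j^0(p,\eta)$ vanishes along $q_e=0$.

\noindent
(ii) The form $\Psi(p,\eta)$ has at most logarithmic poles. It has no
pole along $q_e=0$ if $p_e=\eta_e=0$.
\end{lemma}

\begin{proof}
Write $A_j$ as a loop $A$ which stays away from the nodes, joined to $o$
by a path $\ell$. Then
\begin{equation}\label{path-eq}
I_j=\int_A\Bigl(\int p\Bigr)\eta+\eta_j\int_\ell p-p_j\int_\ell\eta .
\end{equation}
The first term is holomorphic on $\UU$. So is $\int_\ell p$, apart from a
term $\pm p_e\log q_e/2\pi i$ for each passage through a neck. In the
situation of the last assertion of (i), at $q_e=0$ the loop $A$ bounds a
disc on which $p$ and $\eta$ are regular. This proves (i). Part (ii)
follows from (i) and \eqref{tau-eq}.
\end{proof}

\subsection{Definition of the amplitude}\label{def-sec}

Let $\Gamma\subset\C^2\oplus\C^2$ be an even unimodular lattice for the
form $|P_L|^2-|P_R|^2$. For $P\in\Gamma^g$ write $P_L=(p,\eta)$ and
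$P_R=(\wt p,\wt\eta)$, with entries in $\C^g=E$. Set
\[
\ee(P)=\exp\bigl(\pi i\,\ov{P_L}\cdot\tau P_L-\pi i\,\ov{P_R}\cdot\bar\tau P_R\bigr),
\]
\begin{equation}\label{mu-eq}
\mu=\det Y\sum_{P\in\Gamma^g}\Psi(P_L)\,\ov{\Psi(P_R)}\,\ee(P),\qquad
F_g(\Gamma)=\int_{\MM_g}\mu .
\end{equation}
The transformation law of Siegel theta series with pluriharmonic
coefficients (see, e.g., \cite{Ro}) says that the tensors
\begin{equation}\label{theta-eq}
(\det Y)^2\sum_PP_L^{\otimes a}\otimes\ov{P_R}^{\,\otimes b}\,\ee(P)\ \in\
(E\oplus E)^{\otimes a}\otimes(\ov E\oplus\ov E)^{\otimes b}
\end{equation}
do not depend on the symplectic basis. By Lemma \ref{intr-lem}, neither
does $\Psi\ov\Psi/\det Y$. So $\mu$ is a well defined complex measure on
$\MM_g$.

Let $X=\C^2/\Lambda$ carry the standard metric, with K\"ahler form $\om$,
and a constant real $2$-form $B$. Identify $\C^2$ with its real dual by
the metric. We define $F_g(X)$ using the {\it Narain lattice}
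$\Gamma=\Lambda\oplus\Lambda^*$, embedded by
\[
P_L=\frac{n+\iota_wB+w}{\sqrt2},\qquad P_R=\frac{n+\iota_wB-w}{\sqrt2}
\qquad(w\in\Lambda,\ n\in\Lambda^*).
\]

\begin{remark}
Formula \eqref{mu-eq} is the free field form of the correlator of
\cite{BV1}, see \cite[Eq.\ (2.5)]{OV}. At fixed loop momenta $P$, the two
supercurrents are the two maps of the Koszul complex, and the chiral
correlator is its determinant. Integration over the remaining $g$
insertion points gives $\det Y$. For $g=2$ one obtains
\cite[Eq.\ (4.3)]{OV} after Poisson summation. These references leave a
constant free in each genus. Ours is such that $\Psi$ factorizes with
coefficient $\pm1$ when elliptic tails are attached, see \eqref{tail-eq}.
\end{remark}

\begin{lemma}\label{conv-lem}
Suppose that $|P_L|^2+|P_R|^2\ge\delta$ on $\Gamma\setminus0$, where
$0<\delta\le1$. In a chart, with $\log q_e$ as coordinates in place of
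$q_e$, the sum of the absolute values of the terms of $\mu$ has density
$\lesssim\delta^{-M}\prod_e|q_e|^{c\delta}$. In particular, $F_g$
converges absolutely.
\end{lemma}

\begin{proof}
We have $|\ee(P)|\le e^{-c|P|^2}\prod_e|q_e|^{c|P_e|^2}$. If $P_e\ne0$,
this supplies the factor $|q_e|^{c\delta}$. If $P_e=0$, each of
$\Psi(P_L)$ and $\Psi(P_R)$ supplies a factor $|q_e|$, by Lemma
\ref{bdry-lem}(ii). All other factors grow polynomially in $|P|$ and the
$T_e$.
\end{proof}

\section{Theta lift and triality}\label{lift-sec}

\subsection{The main theorem}

The {\it Mukai lattice} $S=H^{ev}(X,\Z)$ consists of vectors
$v=(v_0,\lambda,v_4)$, with the form $(v,v)=\lambda^2-2v_0v_4$ of
signature $(4,4)$. Set $Z(v)=(e^{B+i\om},v)$. Let $S_+\subset S\otimes\R$
be spanned by the real and imaginary parts of $e^{B+i\om}$ and
$e^Bdz_1\we dz_2$, and let $S_-$ be its orthogonal complement. Write
$v=v_++v_-$ and $|v_\pm|^2=\pm(v_\pm,v_\pm)$. Denote the right-hand side
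of \eqref{main-eq} by $L_g(X)$. Its integrand is $SL_2(\Z)$-invariant and
decays exponentially as $y\to\infty$.

\begin{theorem}\label{main-thm}
For every $g\ge2$ and every flat torus $X=\C^2/\Lambda$ with a
$B$-field, one has $F_g(X)=L_g(X)$.
\end{theorem}

The proof will be completed in Section \ref{proof-sec}. We put
\[
f=\frac{(4h)^{g-1}}{(g-1)!}=\sum_mf_m(y)e^{2\pi im\tau},
\]
where the $f_m$ are polynomials in $1/y$, equal to zero for $m<0$.

\subsection{Automorphic forms on the spin group}

Let $\Gamma_0$ and $S_0$ be the two lattices of $X_0=\C^2/\Z[i]^2$ with
$B=0$, and let $G=\operatorname{Spin}(\Gamma_0\otimes\R)$. Contractions
and exterior products make $H^*(X_0,\R)$ a Clifford module, and
$S_0\otimes\R$ is a half-spin representation of $G$. Let $x_\alpha(b)$ be
the root subgroups of $G$. The group $G_\Z$ generated by the
$x_\alpha(1)$ preserves both lattices. The maximal compact subgroup $K$
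which preserves the splitting $\C^2\oplus\C^2$ also preserves $S_\pm$.

For $a\in G$, let $F(a)$ be the amplitude of $a^{-1}\Gamma_0$. Let $L(a)$
be the right-hand side of \eqref{main-eq} for $X_0$, with $S_0$ replaced
by $a^{-1}S_0$. These are functions on $G_\Z\backslash G$. A torus $X$
with an oriented basis of $\Lambda$ gives an element $a$ for which
$a^{-1}v$ is the constant form $V^{1/2}e^{-B}v$ on $\C^2$. Then
$a^{-1}(w,n)=(w,n+\iota_wB)$, so $F(a)=F_g(X)$ and $L(a)=L_g(X)$.

These elements form the identity component of a parabolic subgroup. Up to
a finite cover, it is parametrized by $B$, by $r=\sqrt{2V}$, and by an
orthonormal frame $e_1^\pm,e_2^\pm,e_3^\pm$ of $H^2(X_0,\R)$, in which
$e_1^+=\om/r$ and $e_2^++ie_3^+=dz_1\we dz_2/r$. If
$e^{-B}v=(v_0,\lambda^B,v_4^B)$, then $a^{-1}v$ has the following
orthonormal coordinates in $S_+\oplus S_-$:
\begin{equation}\label{coord-eq}
x_0^\pm=\frac{rv_0}2\mp\frac{v_4^B}r,\qquad
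x_i^\pm=e_i^\pm\cdot\lambda^B\quad(i=1,2,3).
\end{equation}
In particular, $\ov{Z(v)}=r\,\zeta^0\cdot x^+$, where
$\zeta^0=(1,-i,0,0)$.

By a {\it form} we mean a smooth function $\Phi(a;\zeta)$ of
$a\in G_\Z\backslash G$ which is a homogeneous polynomial of degree $k$
on the cone $\zeta\cdot\zeta=0$ in $S_+\otimes\C$, and which satisfies
$\Phi(a\kappa;\zeta)=\Phi(a;\kappa\zeta)$ for $\kappa\in K$. We write
\[
X_{s,t}=\C/\sqrt s\,\Z[i]\times\C/\sqrt t\,\Z[i],
\]
with an arbitrary $B$-field.

\begin{lemma}\label{form-lem}
The functions $F$ and $L$ are the values at $\zeta^0$ of real-analytic
forms. The values of these forms on $X_{s,t}$ extend holomorphically to
$\Re s>1$ with polynomial growth, locally uniformly in $t$ and $B$.
\end{lemma}

\begin{proof}
For $L$, replace $\zeta^0\cdot x^+$ by $\zeta\cdot x^+$. For $F$, note
that the components of $P_L$ and $\ov{P_R}$, as linear functions on
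$\Gamma_0\otimes\C$, correspond to the vectors $(x,i\iota_x\om)$. These
span the annihilator of the spinor $e^{-i\om}$. The complexified Lie
algebra of $K$ consists of four copies of $\mathfrak{sl}_2$. Two of them
mix the components of $P_L$, respectively of $\ov{P_R}$. They preserve
the annihilator, so they kill $e^{-i\om}$ and make up
$\mathfrak{so}(S_-)$. The other two make up $\mathfrak{so}(S_+)$, and our
four functions and $\ov Z$ are highest weight vectors for a common Borel
subalgebra. Since $\Psi$ is $SL_2$-invariant of total degree $k$, the
function $F$ transforms under $K$ like $\ov Z^k$, as required.

On $X_{s,t}$ the exponents in both series have the form
$-Q_1/s-sQ_2-Q_3+iQ_4$, where the $Q_i$ are real and independent of $s$,
and $Q_1,Q_2,Q_3\ge0$. The other factors are polynomial in $s^{\pm1/2}$.
Since $\Re(1/s)\ge|s|^{-2}$, the proof of Lemma \ref{conv-lem} applies
with $\delta=c|s|^{-2}$, and the same estimate handles $L$. These bounds
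also persist under small complex perturbations of $a$, which gives
analyticity.
\end{proof}

For $0\le i,j\le3$, let $X_{ij}$ be the left-invariant vector field on
$G$ along which $\delta x_i^+=x_j^-$ and $\delta x_j^-=x_i^+$. Put
$X_{\zeta j}=\sum_i\zeta_iX_{ij}$. A form is {\it harmonic} if
\begin{equation}\label{harm-eq}
k\,X_{\zeta'j}\Phi(\zeta)=X_{\zeta j}\,\pa_{\zeta'}\Phi(\zeta)
\qquad\text{for all $j$ and all $\zeta'\perp\zeta$}.
\end{equation}
This is the equation \cite[(3.1), (3.2)]{OV}. By $K$-equivariance it is
enough to check it at $\zeta^0$, where it reads
\begin{equation}\label{harm2-eq}
\bigl(X\ff-k[\ff,X]\bigr)\Phi(\zeta^0)=0 .
\end{equation}
Here $\ff$ is either of the two lowering operators of
$\mathfrak{so}(S_+)$, and $X$ runs through the four-dimensional space of
noncompact vectors of weight $(1,1)$. The left-hand side of
\eqref{harm2-eq} is a highest weight vector of weight $(k\mp1,k\pm1)$.
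Functions on $S_+\oplus S_-$ contain only the types $(l,l)$ of spherical
harmonics. Hence $L$ is harmonic, term by term.

\subsection{Fourier coefficients of the lift}

Expand a form as $\Phi=\sum\Phi_\beta\,e^{2\pi i\beta\cdot B}$, where
$\beta\in H^2(X_0,\Z)$. Let $b_1,b_2$ be the integrals of $B$ over the two
factors of $X_{s,t}$. For $m\in\Z$, let $\beta_m$ be the class with
$\beta_m\cdot B=b_1+mb_2$. It has square $2m$, and on $X_{s,t}$ its
positive part is $\beta_+=e_1^+(s+mt)/r$.

\begin{lemma}\label{L-lem}
For $\Phi=L$ and every $m\in\Z$,
\begin{equation}\label{asym-eq}
\lim_{s\to\infty}\ (2st)^{2-2g}\,e^{2\pi(s+mt)}\,
\Phi_{\beta_m}(X_{s,t};\zeta^0)=t\,f_m(t),
\end{equation}
and the convergence is locally bounded in $t$.
\end{lemma}

\begin{proof}
We unfold as in \cite[Sec.\ 7]{Bo}. Poisson summation replaces $v_4$ by a
dual variable $n$, and $SL_2(\Z)$ permutes the resulting terms as it
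permutes the pairs $(v_0,n)$. The zero pair contributes a function
independent of $B$. The other pairs unfold to the strip $0\le x\le1$,
with $v_0=0$ and $n\ne0$. There the dependence on $B$ is
$e^{2\pi in\lambda\cdot B}$, so only $(n,\lambda)=\pm(1,\beta_m)$
contribute. For $s+mt>0$ we get
\[
L_{\beta_m}=\int_0^\infty f_m(y)\,y^k\frac r{\sqrt{2y}}\,
e^{-\pi r^2/2y-2\pi y|\beta_+|^2}\,
{\mathbb E}\Bigl[\Bigl(u-\frac{ir}{2y}-i|\beta_+|\Bigr)^k\Bigr]dy,
\]
where $u$ is a real Gaussian variable of variance $1/4\pi y$. The
exponent has maximum $-2\pi(s+mt)$, attained at $y=st/(s+mt)\to t$, and
the Gaussian integral around this point is asymptotic to $t/\sqrt s$. The
factors following $f_m$, apart from the exponential, are asymptotic to
$t^k\cdot\sqrt s\cdot(r/t)^k$. Since $r^2=2st$, Laplace's method gives
\eqref{asym-eq}.
\end{proof}

\section{The harmonicity equation}\label{harm-sec}

\subsection{An identity on the Siegel space}

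We treat $p,\eta$ and $p'=-\bar\eta$, $\eta'=\bar p$ as independent
variables. Put $D=\tau-\bar\tau$. Below, $\pa$ is the $(1,0)$-part of the
differential on the moduli space, so $\pa D=\theta$. We have
\[
\ee(P)=\EE\cdot\EE',\qquad
\EE=\exp\pi i\,(p\cdot D\eta'-\eta\cdot Dp'),
\]
where $\EE'$ is $G$-invariant and antiholomorphic in $\tau$. One of the
lowering operators is $\ff=p'\cdot\pa_p+\eta'\cdot\pa_\eta$, and it kills
$\EE$. Consider the vectors of commuting operators
\[
\Pi^1=\frac{\pa_{\eta'}}{\pi i},\qquad \Pi^2=-\frac{\pa_{p'}}{\pi i},\qquad
\hat\Pi^1=-\frac{\pa_\eta}{\pi i},\qquad\hat\Pi^2=\frac{\pa_p}{\pi i}.
\]
Then $\hat\Pi^a=[\ff,\Pi^a]$. On the product of $\EE$ with a polynomial
in $p,\eta$, the operators $\Pi^1$ and $\Pi^2$ act as multiplication by
$Dp$ and $D\eta$.

\begin{lemma}\label{exact-lem}
There are vectors $U^1,U^2$ of polynomials in $p,\eta,\theta$,
transforming under $GL_g$ like $pW$, such that
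\[
\Delta^a:=\bigl(\Pi^a\ff-(2g-2)\hat\Pi^a\bigr)(W\EE)
=\frac1{\pi i}\,\pa\bigl(DU^a\,\EE\bigr).
\]
\end{lemma}

\begin{proof}
By the $SL_2$-symmetry we may take $a=1$. Let $\iota^{lj}$ be the odd
derivation with
$\iota^{lj}\theta_{mn}=\delta_{lm}\delta_{jn}+\delta_{ln}\delta_{jm}$,
and set $U_l=\sum_j\iota^{lj}\pa_{\eta_j}W$. The infinitesimal form of
\eqref{cov-eq} is
\begin{equation}\label{inf-eq}
\sum_j\theta_{ij}\iota^{lj}W=(p_l\pa_{p_i}+\eta_l\pa_{\eta_i}+2\delta_{il})W .
\end{equation}
We also have $p\cdot\pa_\eta W=0$ and $\eta\cdot\pa_\eta W=(g-1)W$.
Applying $\pa_{\eta_l}$ to \eqref{inf-eq} and summing over $l$, we get
$(\theta U)_i=(2g-1)\pa_{\eta_i}W$. Applying
$\sum_j\iota^{lj}\pa_{\eta_j}$ to the relations
$(\theta p)_iW=(\theta\eta)_iW=0$ and using \eqref{inf-eq}, we get
\[
(\theta p)_iU_l=p_l\,\pa_{\eta_i}W,\qquad
(\theta\eta)_iU_l=(2g-2)\delta_{il}W-p_l\,\pa_{p_i}W .
\]
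Hence $(\eta'\cdot\theta p-p'\cdot\theta\eta)\,U=p\,\ff W-(2g-2)p'W$. It
follows that both sides of the required identity are equal to
\[
\Bigl(Dp\;\ff W-(2g-2)\,Dp'\,W+\frac{2g-1}{\pi i}\,\pa_\eta W\Bigr)\EE .
\qedhere
\]
\end{proof}

\subsection{The Ceresa normal function}

Let $H=H^1(C,\C)=E\oplus\ov E$. We identify $H/\ov E=\ov E^\vee$ with
$\C^g$ by $x\mapsto(\int\bar\om_j\we x)_j$. Then $p\in E$ goes to $Dp$.

\begin{lemma}\label{ceresa-lem}
There is a homogeneous polynomial $\NN(x^1,x^2)$ of degree $2g-2$ on
$\C^g\oplus\C^g$, whose coefficients are $\pa$-closed $(g-2,0)$-forms,
such that
\[
\det Y\cdot\Psi(p,\eta)=\NN(Dp,D\eta)\we W(p,\eta).
\]
As a polynomial on $\ov E^\vee\oplus\ov E^\vee$ with values in
$\det\ov E^\vee$, it is independent of the symplectic basis. In a chart
with logarithmic coordinates, its coefficients grow at most polynomially
in the $T_e$.
\end{lemma}

\begin{proof}
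For $g=2$ take a multiple of $\det(x^1,x^2)$. For $g\ge3$ we use two
known facts. First, the Ceresa cycle defines an admissible normal
function with values in the intermediate Jacobians of the weight $-1$
variation $\mathbb V$ dual to the primitive part of $\bigwedge^3H$ (see
\cite{Ha}). Second, suppose that $\theta(\xi)p=\theta(\xi)\eta=0$ and
that $\bar\sigma\in\ov E$ is orthogonal to $p$ and $\eta$. Then the
infinitesimal invariant of this normal function on
$\xi\otimes p\we\eta\we\bar\sigma$ is a fixed nonzero multiple of
$\int\bar\sigma\we\adj(\xi)$. This is the formula of Collino and Pirola
\cite{CP}.

Let $\nu_\R$ be a local lift of the normal function to $\mathbb V_\R$. It
is unique up to a constant, so $\nu=\pa\nu_\R$ is a global $\pa$-closed
$(1,0)$-form. We view its values as alternating trilinear forms on $H$,
using the projection to the primitive part. Holomorphicity gives
$\bar\pa\nu_\R\in F^0$, hence $\nu\in\ov{F^0}$, and transversality gives
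$\nu\in F^{-1}$. So $\nu$ pairs nontrivially only with
$\bigwedge^2E\otimes\ov E$. In particular, the vector of $1$-forms
\[
\nu(x^1,x^2)=\bigl(\nu(x^1,x^2,\bar\om_j)\bigr)_j
\]
depends only on the classes of $x^1,x^2$ in $H/\ov E$. It is
$\pa$-closed, since $\bar\om_j$ is antiholomorphic and $x\in\C^g$ lifts
to the flat class with $A$-periods $0$ and $B$-periods $x$.

Define $\NN$ by the determinant which defines $N$, with $p,\eta,dI$
replaced by $x^1,x^2,\nu(x^1,x^2)$. For $\xi$ as above, the
Collino--Pirola formula says that $\nu(Dp,D\eta)(\xi)$ is a fixed
multiple of $D\,dI(\xi)$ modulo $Dp$ and $D\eta$. This gives the required
identity, after rescaling $\NN$ by a constant.

By admissibility, the normal function has a holomorphic lift whose flat
coordinates are polynomials in the $\log q_e$ with holomorphic
coefficients. The lift $\nu_\R$ is twice the real part of its projection
to $\ov{F^0}$ along $F^0$. This projection is polynomial in
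$\tau,\bar\tau$ and the bounded matrix $Y^{-1}$, which gives the growth
estimate.
\end{proof}

\subsection{Harmonicity of the amplitude}

\begin{prop}\label{harm-prop}
The form $F$ is harmonic.
\end{prop}

\begin{proof}
By the symmetry between $P_L$ and $P_R$, it is enough to check
\eqref{harm2-eq} for our $\ff$. The vectors $X$ of weight $(1,1)$ are
spanned by
\[
\bar b\cdot\pa_{\bar p}+p\cdot\pa_b,\qquad
\bar b\cdot\pa_{\bar\eta}+\eta\cdot\pa_b,\qquad b\in\{\wt p,\wt\eta\}.
\]
They kill $\ov{\Psi(P_R)}\EE'$ and act on functions of $p,\eta,p',\eta'$
as $\pi i\,\bar b\cdot\Pi^a$. By Lemma \ref{ceresa-lem}, the other factor
of a term of $\mu$ is $\det Y\cdot\Psi\EE=\NN(\Pi)W\EE$.

Let $\NN_{c,j}=\pa\NN/\pa x^c_j$. Then
$[\ff,\NN(\Pi)]=\sum\NN_{c,j}(\Pi)\hat\Pi^c_j$ and
$\sum x_j^c\NN_{c,j}=(2g-2)\NN$. Since $k=2(2g-2)$, we obtain
\[
(\Pi^a\ff-k\hat\Pi^a)\,\NN(\Pi)W\EE
=2\NN(\Pi)\Delta^a-\frac1{2g-2}\,\Pi^a\sum_{c,j}\NN_{c,j}(\Pi)\Delta^c_j .
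\]
The coefficients of $\NN$ are $\pa$-closed. So by Lemma \ref{exact-lem},
the right-hand side is a constant multiple of $\pa(Q^a\EE)$, where
\[
Q^a=2\NN\we DU^a-\frac{x^a}{2g-2}\sum_{c,j}\NN_{c,j}\we(DU^c)_j
\quad\text{at }(x^1,x^2)=(Dp,D\eta).
\]
Thus, the left-hand side of \eqref{harm2-eq} is a multiple of
$\int d\,\Xi$, for the form
\[
\Xi=\sum_P(\bar b\cdot Q^a)\we\ov{\Psi(P_R)}\;\ee(P)
\]
of type $(3g-4,3g-3)$. The coefficient of $\ee(P)$ is $(\det Y)^2$ times
an intrinsic polynomial in $P_L$ and $\ov{P_R}$. So by \eqref{theta-eq},
$\Xi$ is defined globally on $\MM_g$. It still contains the factor
$\ov{\Psi(P_R)}$, so the proof of Lemma \ref{conv-lem} shows that its
coefficients in logarithmic coordinates are $O(\prod|q_e|^c)$. By Stokes'
theorem, $\int d\,\Xi=0$.
\end{proof}

\section{Localization on curves with elliptic tails}\label{loc-sec}

\begin{prop}\label{F-prop}
The assertion of Lemma \ref{L-lem} holds for $\Phi=F$.
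\end{prop}

The proof occupies this section. All estimates are locally uniform in $t$
and $B$. We put $R=\sqrt{2s}$, and denote by $B'$ the component of $B$ in
the tensor product of the groups $H^1$ of the two factors of $X_{s,t}$.

\subsection{Poisson summation}

Suppose first that $B'=0$. Then the first factor contributes the momenta
$p=u+Rw/2$ and $\wt p=u-Rw/2$, where $u=(n+ib_1w)/R$ and
$n,w\in\Z[i]^g$. Its part of the exponent of $\ee$ is
\[
-2\pi|u|_Y^2-\pi s|w|_Y^2+2\pi iR\,\Re(\bar u\cdot\Re(\tau)w).
\]
Apply Poisson summation in $n$, with dual variable $m\in\Z[i]^g$, and
complete the square. Set $d=\Im(\bar w\cdot m)$ and note that
\begin{equation}\label{energy-eq}
|w|_Y^2+|\Re(\tau)w-m|^2_{Y^{-1}}=|\tau w-m|^2_{Y^{-1}}+2d .
\end{equation}
We obtain
\begin{equation}\label{poisson-eq}
\mu=s^g\sum_{w,m}e^{2\pi i(b_1+is)d}\,e^{-\pi s|\tau w-m|^2_{Y^{-1}}}
\sum_P{\mathbb E}\bigl[\Psi(\alpha+u,\eta)\,\ov{\Psi(\alpha-u,\wt\eta)}\bigr]\,\ee(P).
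\end{equation}
Here $\alpha=Rw+\frac{iR}2Y^{-1}(\tau w-m)$, the vector $u\in\C^g$ is now
Gaussian with density proportional to $e^{-2\pi|u|_Y^2}$, and
$P=(\eta,\wt\eta)$ runs through the momenta $(w',n')$ of the second
factor. For general $B'$ the same formula holds with $n'$ shifted by
$\iota_wB'$ and $\ee(P)$ multiplied by the phase $e^{2\pi iB'(w',m)}$.

The pair $(w,m)$ is the vector of periods of a class in $H^1(C,\Z[i])$.
The corresponding term of \eqref{poisson-eq} depends only on this class:
after Poisson summation in $n'$ as well, it is expressed through the
Hodge metric and $\Psi\ov\Psi/\det Y$. Let $\wt\MM$ be the covering of the
moduli space of curves of compact type given by the classes with $d=1$.

Remove from each chart the points where $T_e>s^3$ for some nonseparating
node $e$. By Lemma \ref{conv-lem} with $\delta=c/s$, this changes $F$ by
$O(s^Me^{-cs^2})$. Over the remaining set, let $\mu_s$ be the measure on
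$\wt\MM$ given by the terms with $d=1$, divided by
$s^{2g-2}e^{2\pi i(b_1+is)}$. Then
\begin{equation}\label{first-eq}
\int_0^1F\,e^{-2\pi ib_1}db_1=s^{2g-2}e^{-2\pi s}\Bigl(\int\mu_s+o(1)\Bigr).
\end{equation}

\subsection{Estimate near the boundary}

\begin{lemma}\label{tight-lem}
The total mass of $|\mu_s|$ is bounded as $s\to\infty$. For every
$\eps>0$ there is a compact subset of $\wt\MM$ whose complement has mass
less than $\eps$ for all large $s$.
\end{lemma}

\begin{proof}
Cut a chart into $O((\log s)^{3g})$ boxes, on each of which the $T_e$ of
the nonseparating nodes vary in dyadic intervals and
$0\le\arg q_e<2\pi$. On a box, freeze the numbers $T_e$ and choose a
spanning tree of minimal total weight. Put $T_j=T_e$ if $A_j$ is the
vanishing cycle of $e$, and $T_j=1$ otherwise. For an edge $e$ of the
tree, $\gamma_e$ involves only indices with $T_j\ge T_e$. Hence $|p|_Y^2$
is comparable with $\|p\|^2=\sum T_j|p_j|^2$, and $T_{\max}=\max T_j$
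bounds all the frozen $T_e$.

\smallskip\noindent
{\it Step 1: reduction to constant momenta.}
By \eqref{energy-eq}, the terms with $|\tau w-m|_{Y^{-1}}\ge1$ contribute
$O(s^Me^{-\pi s})$. For the others $|w|_Y^2\le3$. So $w$ lies in a finite
set, $w\ne0$, and $w_e=0$ for all $e$. Fix such $w$.

We have $\alpha\pm u=Rw+\rho$, where
$|\rho|_Y\le R|\tau w-m|_{Y^{-1}}+|u|_Y$. By polynomial interpolation,
\[
|\Psi(Rw+\rho,\eta)|\lesssim(1+\|\rho\|)^{2g-2}\max_p|\Psi(p,\eta)|,
\]
where $p=Rw+\rho'$ and $\rho'$ runs through the finite grid
$T_j^{1/2}\rho'_j\in\{0,\dots,2g-2\}$. The factor in front is absorbed by
the Gaussians, and $|\tau\rho'|_{Y^{-1}}\lesssim1$. Since
$|\Psi\ov{\Psi'}|\le|\Psi|^2+|\Psi'|^2$, and $\eta$ and $\wt\eta$ play
the same role, it is enough to estimate
\begin{equation}\label{box-eq}
R^{4-2g}\sum_Pe^{-c\|P\|^2}\int_{\rm box}|\Psi(p,\eta)|^2
\prod_j\kappa_j\bigl((\tau p)_j\bigr),\qquad
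\kappa_j(x)=\sum_{m\in\Z[i]}e^{-c|x-Rm|^2/T_j},
\end{equation}
for each of these constant vectors $p$.

\smallskip\noindent
{\it Step 2: a pointwise bound.}
Replace the coordinate $q_e$ of each nonseparating node by
$T_e^{-1/2}\log q_e$. Now every coordinate ranges over a set of bounded
area, and we measure forms by their coefficients. By \eqref{tau-eq} and
Lemma \ref{bdry-lem}(i),
\[
|\theta p|\lesssim\|p\|\lesssim R,\qquad|\theta\eta|\lesssim\|\eta\|,
\qquad|dI_j|\lesssim\|p\|\,\|\eta\|.
\]
If $A_j$ is a vanishing cycle, the same lemma gives
\[
|dI_j|\lesssim|p_j|\,\|\eta\|+|\eta_j|\,\|p\|+e^{-T_j/4}\|p\|\,\|\eta\|.
\]
For such $j$ we have $w_j=0$. So $|p_j|\lesssim T_j^{-1/2}$, and $P_j$
lies in a fixed lattice, which means that either $\eta_j=0$ or
$\|P\|^2\ge cT_j$. Therefore, for every $\delta>0$ there is $c'>0$ such
that, for all $j$,
\[
|p_j|/R,\ \ |\eta_j|,\ \ |dI_j|/R\ \lesssim\ \eps_j\,e^{\delta\|P\|^2},
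\qquad\eps_j=R^{-1}T_j^{-1/2}+e^{-c'T_j}.
\]
Each monomial of $N$ contains every index $j$ exactly once. Choose $l$
with $w_l\ne0$, so that $|p_l|\ge cR$. Then \eqref{W-eq} gives
\begin{equation}\label{Omega-eq}
\Psi=\bigwedge_jd(\tau p)_j\we\Omega,\qquad
\Omega=\pm\frac1{p_l}\bigwedge_{j\ne l}(\theta\eta)_j\we N,\qquad
|\Omega|\lesssim R^{g-2}e^{2g\delta\|P\|^2}\prod_j\eps_j .
\end{equation}

\smallskip\noindent
{\it Step 3: integration.}
If $T_j>R^2$, then $\kappa_j\lesssim T_j/R^2$, and so
$\kappa_j|d(\tau p)_j|^2\lesssim T_j$. For the other $j$, the function
$(\tau p)_j$ takes values in a disc of radius $O(R)$, over which
$\kappa_j$ has integral $\lesssim T_j$. Keep $d(\tau p)_j$ for the latter
indices and expand everything else in the coordinates. Each term is then
a coefficient times the Jacobian of a map whose components are these
$(\tau p)_j$ and some of the coordinates.

The number of isolated points in the fibers of such maps is bounded
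independently of $p$ and of the box. Indeed, they form a family definable
in the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. Change variables,
take $\delta$ small and sum over $P$. We find that \eqref{box-eq} is
\[
\lesssim\prod_jT_j\eps_j^2\lesssim R^{-2}+e^{-c'T_{\max}}.
\]
The sum of the terms $R^{-2}$ over all boxes tends to zero. The sum of
the terms $e^{-c'T_{\max}}$ converges, and its part with $T_{\max}\ge T$
is small for large $T$. Finally, the conditions $T_{\max}\le T$ and
$|\tau w-m|_{Y^{-1}}\le1$ define a relatively compact subset of $\wt\MM$.
\end{proof}

\subsection{Support of the limit}

Every weak limit of the measures $|\mu_s|$ is supported on the set
$\Sigma\subset\wt\MM$ where $\tau w=m$. At a point of $\Sigma$, the
differential $w$ defines a map $C\to\C/\Z[i]$ of degree $d=1$. This map
is an isomorphism on one component $C_1$ and contracts the others. The
number of nodes on $C_1$ is at most $g-1$. Let $\Sigma^0\subset\Sigma$ be
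the open subset where it equals $g-1$, so that $C$ consists of $C_1$ and
$g-1$ elliptic tails.

\begin{lemma}\label{supp-lem}
Every weak limit of $|\mu_s|$ gives zero mass to
$\Sigma\setminus\Sigma^0$.
\end{lemma}

\begin{proof}
Take a chart centered at a point of $\Sigma$. Choose $o$, $A_1$ and $B_1$
on $C_1$ so that $w=\om_1$ and $m=iw$. Let $\UU_0$ be the locus where
$q_e=0$ for all nodes $e$ on $C_1$. Over $\UU_0$ the differential $\om_1$
vanishes outside $C_1$. So by \eqref{path-eq},
\begin{equation}\label{Ix-eq}
I_j(\om_1,\eta)|_{\UU_0}=x_{e(j)}\,\eta_j\quad(j\ge2),\qquad
x_e=\int_o^e\om_1,
\end{equation}
where $e(j)$ is the node on $C_1$ leading to $A_j$. Hence, modulo
$\om_1$, the vectors $\eta$ and $dI(\xi)$, for $\xi$ tangent to $\UU_0$,
lie in the span of the restrictions of $\eta$ to the branches attached to
$C_1$.

Suppose there are fewer than $g-1$ branches. Then the pull-back of
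$N(\om_1,\eta)$ to $\UU_0$ vanishes, so each term of $N(\om_1,\eta)$
contains $q_e$ or $dq_e$ for a node $e$ on $C_1$. In \eqref{Omega-eq} we
have $R^{1-g}N(p,\eta)=N(\om_1,\eta)+O(\|\eta\|^{g-1}/R)$. Repeating
Step 3 on the set where $|q_e|<\eps$ for these nodes, we find that it has
mass $\lesssim\eps^2+R^{-2}$. So $\UU_0$ has zero mass in the limit. It
contains all nearby curves with the same dual graph, and there are
finitely many dual graphs.
\end{proof}

\subsection{Proof of Proposition \ref{F-prop}}

Near a point of $\Sigma^0$, number the tails by $j=2,\dots,g$. Then
$\tau_{1j}$ is $q_j$ times a unit, and $\tau_{jl}=O(q_jq_l)$ for distinct
$j,l\ge2$ (see \cite{Fay}). As coordinates we take $\tau_{11}$,
$\tau_{1j}$, $\tau_{jj}$ and extensions of the functions $x_j-x_2$,
$j\ge3$. By \eqref{W-eq} and \eqref{Ix-eq}, at the points of $\UU_0$,
\begin{equation}\label{tail-eq}
\Psi(\om_1,\eta)=\pm\,d\tau_{11}\we\bigwedge_{j\ge2}
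\bigl(\eta_j^2\,d\tau_{1j}\we d\tau_{jj}\bigr)\we\bigwedge_{j\ge3}d(x_j-x_2).
\end{equation}
Rescale $\tau_{11}-i$ and the $\tau_{1j}$ by $\sqrt s$. In
\eqref{poisson-eq} we then have $(\alpha\pm u)/R\to\om_1$, and the
Gaussian integral over these $g$ variables is asymptotic to
$s^{-g}\prod_{j\ge2}\Im\tau_{jj}$. On $\Sigma^0$ the matrix $\tau$ is
diagonal, so the sum over $P$ factorizes. This determines the local limit
of $\mu_s$, by dominated convergence.

A point of $\Sigma^0$ is given by $g-1$ unordered elliptic curves
together with their points of attachment on $\C/\Z[i]$, up to
translation. So Lemmas \ref{tight-lem} and \ref{supp-lem} give
\[
\lim_{s\to\infty}\int\mu_s=2^{2g-2}\,\vartheta\,\frac{J^{g-1}}{(g-1)!},
\qquad J=\frac12\int_\FF y\sum_P\bigl(\eta\,\ov{\wt\eta}\bigr)^2\ee(P)\,dx\,dy .
\]
Here $\vartheta$ is the genus one sum $\sum_P\ee(P)$ at $\tau=i$, with
the shift and the phase corresponding to $(w,m)=(1,i)$. Averaging it over
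$B'$ forces $w'=0$ and turns the sum over $n'$ into an integral. So the
average of $\vartheta$ is $\int_\C e^{-\pi|n'|^2/t}dn'=t$.

It remains to find $J$. Put $\sigma=b_2+it$. Up to a common factor $i$,
the genus one momenta are $\eta=(n+\bar\sigma w)/\sqrt{2t}$ and
$\wt\eta=(n+\sigma w)/\sqrt{2t}$, with $n,w\in\Z[i]$. We have
$\pa_\sigma\ee(P)=-\pi iy\,t^{-1}\eta\ov{\wt\eta}\,\ee(P)$, and
$t\,\eta\ov{\wt\eta}$ is antiholomorphic in $\sigma$. Hence
\[
\pa_\sigma t^2\pa_\sigma\,\ee(P)=-\pi^2y^2\bigl(\eta\,\ov{\wt\eta}\bigr)^2\ee(P).
\]
By the formula of Dixon, Kaplunovsky and Louis \cite{DKL},
\[
\int_\FF\sum_{P\ne0}\ee(P)\,\frac{dx\,dy}y
=-\log\bigl(t\,|\Delta(\sigma)|^{1/6}\bigr)+\text{const},
\]
where $\Delta$ is the modular discriminant. Since
$\pa_\sigma\log(t|\Delta|^{1/6})=-4\pi i\,(G_2(\sigma)+1/8\pi t)$, we get
$J=4t^2h(\sigma)$. Thus, the average over $B'$ of the limit above is
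$t\,(2t)^{2g-2}f(\sigma)$. Now use \eqref{first-eq} and take Fourier
coefficients in $b_2$. \qed

\section{Uniqueness}\label{unique-sec}

\subsection{Fourier coefficients of harmonic forms}

\begin{lemma}\label{pot-lem}
Let $\Phi$ be a harmonic form. On the set where $\beta_+\ne0$ there is a
scalar function $\varphi$ of $r$ and of the positive plane
$\langle e_1^+,e_2^+,e_3^+\rangle$ such that
\[
\Phi_\beta=r\,\nabla_\zeta^k\varphi,\qquad
\nabla_\zeta=\zeta_0\pa_r-2\pi i\,\zeta\cdot\beta_+,\qquad
\zeta\cdot\beta_+=\sum_{i\ge1}\zeta_i\,\beta\cdot e_i^+ .
\]
If $d$ denotes the differential at fixed $r$, then
\begin{equation}\label{pot-eq}
d(\pa_r\varphi)=2\pi^2r\,\varphi\;d|\beta_+|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{coord-eq} with respect to $r$ and $B$, we find
that on $\Phi_\beta$, for $i,j\ge1$,
\[
X_{00}=r\pa_r,\qquad
X_{i0}=-2\pi ir\,\beta\cdot e_i^++\zeta_0\pa_{\zeta_i}-\zeta_i\pa_{\zeta_0},
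\qquad X_{0j}=2\pi ir\,\beta\cdot e_j^- .
\]
The field $X_{ij}$ moves the frame by $\delta e_i^+=e_j^-$ and
$\delta e_j^-=e_i^+$. For $j=0$, equation \eqref{harm-eq} becomes
$k(r\nabla_{\zeta'}-\zeta'_0)\Phi_\beta=(r\nabla_\zeta-\zeta_0)\pa_{\zeta'}\Phi_\beta$.
In terms of $\psi=\Phi_\beta/r$, this is
\begin{equation}\label{flat-eq}
k\,\nabla_{\zeta'}\psi=\nabla_\zeta\,\pa_{\zeta'}\psi .
\end{equation}
Taking $\zeta_0=\zeta_0'=0$, we see that $\psi/(\zeta\cdot\beta_+)^k$ is
constant on the conic $\zeta_0=0$. So $\psi=\nabla_\zeta^k\varphi$ on
this conic, for a unique $\varphi$.

The difference $\psi-\nabla_\zeta^k\varphi$ also solves \eqref{flat-eq}.
If it is nonzero, write it as $\zeta_0^l\psi'$, where $l\ge1$ and $\psi'$
does not vanish identically on the conic. For $\zeta_0'=1$, the terms of
order $\zeta_0^{l-1}$ in \eqref{flat-eq} give
$l(\zeta\cdot\beta_+)\psi'=0$ on the conic, a contradiction.

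Finally, take $j\ge1$, $\zeta_0=0$ and $\zeta'=(1,0,0,0)$ in
\eqref{harm-eq}. We get
$X_{\zeta j}\pa_r\varphi=4\pi^2r(\beta\cdot e_j^-)(\zeta\cdot\beta_+)\varphi$,
which is \eqref{pot-eq}.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}\label{proof-sec}

The form $\Phi=F-L$ is real-analytic and harmonic. Fix $m\in\Z$, and let
$\varphi$ be the function attached to $\beta=\beta_m$. By Lemma
\ref{L-lem} and Proposition \ref{F-prop},
\begin{equation}\label{small-eq}
s^{-k/2}e^{2\pi s}\,\Phi_\beta(X_{s,t};\zeta^0)\to0
\quad\text{as a distribution in $t$.}
\end{equation}

\smallskip\noindent
{\it Step 1: $\varphi$ vanishes on the tori $X_{s,t}$ with $s+mt>0$.}
We reduce this to uniqueness for a wave equation, as in the proof of
\'Asgeirsson's mean value theorem. On these tori $r^2=2st$, the frame
depends only on $s/t$, and $|\beta_+|^2=(s+mt)^2/2st$. So \eqref{pot-eq}
becomes
\[
\bigl((s\pa_s)^2-4\pi^2s^2\bigr)\varphi=\mathcal L\varphi,\qquad
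\mathcal L=(t\pa_t)^2-4\pi^2m^2t^2 .
\]
For $\zeta=(0,1,i,0)$ we have $\Phi_\beta=r\,(2\pi(s+mt)/r)^k\varphi$. By
Lemma \ref{form-lem}, $\varphi$ is therefore holomorphic and of polynomial
growth in a right half-plane of $s$, locally uniformly in $t$. Hence
$\varphi=\int e^{-2\pi sx}u(x,t)\,dx$ for a distribution $u$ supported in
$x\ge0$. It satisfies $\mathcal A^tu=\mathcal Lu$, where $\mathcal A^t$
is the transpose of $\mathcal A=(x^2-1)\pa_x^2+x\pa_x$. For $|x|<1$ this
equation is elliptic with analytic coefficients. So $u$ is analytic
there, and hence is supported in $x\ge1$.

The substitution $x=\cosh\rho$ identifies smooth functions on
$[1,\infty)$ with even smooth functions of $\rho$, and turns $\mathcal A$
into $\pa_\rho^2$. Thus,
\[
\varphi(s,t)=\int e^{-2\pi s\cosh\rho}\,\wt u(\rho,t)\,d\rho,\qquad
\pa_\rho^2\wt u=\mathcal L\wt u,
\]
for a distribution $\wt u$ which is even in $\rho$. Because of this
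equation, $\wt u$ is a smooth function of $\rho$ with values in
distributions in $t$ (see \cite[Thm.\ 4.4.8]{Ho}). By Laplace's method,
$\varphi=s^{-1/2}e^{-2\pi s}(\wt u(0,t)+o(1))$ as a distribution in $t$,
and each derivative in $s$ multiplies the leading term by $-2\pi$. Since
$r\pa_r=s\pa_s+t\pa_t$, we get
\[
r^{k-1}\Phi_\beta(\zeta^0)=r^k\bigl(\pa_r-2\pi|\beta_+|\bigr)^k\varphi
=(4\pi s)^ks^{-1/2}e^{-2\pi s}\bigl(\wt u(0,t)+o(1)\bigr).
\]
Now \eqref{small-eq} gives $\wt u(0,t)=0$, and $\pa_\rho\wt u(0,t)=0$ by
evenness. So $\wt u$ solves a wave equation in the variables
$(\rho,\log t)$ with zero Cauchy data. Hence $\wt u=0$ and $\varphi=0$.

\smallskip\noindent
{\it Step 2: $\Phi_\beta=0$ for all primitive $\beta$.}
By \eqref{pot-eq}, $\pa_r\varphi$ is constant on the orbits of the
identity component of the stabilizer of $\beta_m$ in $SO(3,3)$. By Witt's
theorem, these orbits are the components of the level sets of
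$|\beta_+|^2$. This function is not constant on the tori of Step 1, so
$\pa_r\varphi$ vanishes on a nonempty open set. By \eqref{pot-eq} again,
so does $\varphi$. By $K$-equivariance and analyticity, $\Phi_{\beta_m}$
vanishes on the connected group $G$. Finally, every primitive class is
equivalent to some $\beta_m$ under $SL_4(\Z)\subset G_\Z$.

\smallskip\noindent
{\it Step 3: $\Phi=0$.}
For a root $\alpha$, put
$\Phi_{\alpha,n}(a)=\int_0^1\Phi(x_\alpha(b)a)e^{-2\pi inb}db$. We show
by induction on $n\ge1$ that $\Phi_{\alpha,\pm n}=0$ for all $\alpha$.
The shifts of $b_1$ form a root subgroup, and all root subgroups are
conjugate under $G_\Z$. So the case $n=1$ follows from Step 2.

Let $n\ge2$, and write $\alpha=\alpha'+\alpha''$ as a sum of two roots.
The subgroups $x_\alpha$ and $x_{\alpha'}$ commute, and the copy of
$SL_2(\Z)$ attached to $\alpha''$ acts on their product by the standard
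representation. So the Fourier coefficient of index $(\pm n,l)$ along
this product is a translate of the one of index $(\gcd(n,l),0)$. By
induction, it vanishes unless $n$ divides $l$. Thus,
$\Phi_{\alpha,\pm n}$ is left-invariant under $x_{\alpha'}(1/n)$, and
similarly under $x_{\alpha''}(1/n)$. Their commutator
$x_\alpha(\pm1/n^2)$ multiplies it by $e^{\pm2\pi i/n}\ne1$. Hence
$\Phi_{\alpha,\pm n}=0$.

It follows that $\Phi$ is left-invariant under all root subgroups, so it
does not depend on $a$. Since $k>0$, the $K$-equivariance forces
$\Phi=0$. \qed

\section{Applications}\label{app-sec}

Put $\|v\|^2=|v_+|^2+|v_-|^2$ and
\[
c_g=\frac{(3g-3)!}{2\,(g-1)!\;48^{g-1}\,\pi^{4g-3}} .
\]
In our notation, the Eisenstein series of \cite[Conj.\ 11]{OP} is
\[
\operatorname{Eis}_g(X)=\sum_{v\ne0,\ (v,v)=0}
\frac{\ov{Z(v)}^{\,4g-4}}{V^{2g-2}\,\|v\|^{6g-4}} .
\]
It converges absolutely for $g\ge4$. In this section $\zeta(\cdot)$ is
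the Riemann zeta function.

\begin{cor}\label{app-cor}
(i) Let $X$ be a product of two elliptic curves of areas $s$ and $t$,
with $B'=0$, and put $\sigma=b_2+it$. Then
\[
\lim_{s\to\infty}s^{-g}F_g(X)=c_g\,t^g\sum_{(m,n)\ne(0,0)}
\frac{|n+m\sigma|^{2g-4}}{(n+m\sigma)^{4g-4}} .
\]

\noindent
(ii) Let $B=0$, and let $X$ be obtained by rescaling a fixed torus. For
$g\ge3$ and $V\to\infty$,
\[
F_g(X)=c_g\bigl(2\zeta(2g)V^g-\zeta(2g-2)V^{g-1}\bigr)+O(V^{g-2}).
\]
For $g\ge4$, the function $F_g$ is not a multiple of
$\operatorname{Eis}_g$.

\noindent
(iii) For $X$ as in (ii), with $V$ fixed and sufficiently large, one has
$F_g(X)\sim2c_gV^ge^{-1/2V}$ as $g\to\infty$. In particular,
\[
\lim_{g\to\infty}\left(\frac{|F_g(X)|}{(2g)!}\right)^{1/g}=\frac{9V}{64\pi^4}.
\]
\end{cor}

\begin{proof}
Let $L(v)$ be the term of \eqref{main-eq} corresponding to $v$. On $\FF$
we have
\begin{equation}\label{h0-eq}
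h=\frac1{48\pi y}\Bigl(1-\frac3{2\pi y}+O(ye^{-2\pi y})\Bigr).
\end{equation}
Since $|Z(v)|^2\le2V\|v\|^2$, there is an absolute constant $M$ with
\begin{equation}\label{crude-eq}
|L(v)|\le M^gc_g\|v\|^{-2g}.
\end{equation}
Also, for fixed $g$ and $\|v\|\ge c$ we have
$|L(v)|\lesssim e^{-\|v\|^2}$. If $(v,v)=0$, the exponential factor is
$e^{-\pi y\|v\|^2}$. For fixed $g$, integrating \eqref{h0-eq} then gives
\begin{equation}\label{null-eq}
L(v)=c_g\,\frac{\ov{Z(v)}^{\,4g-4}}{V^{2g-2}\,\|v\|^{6g-4}}
\Bigl(1-\frac{\|v\|^2}2+O(\|v\|^4)\Bigr).
\end{equation}

(i) The classes of a point and of the second factor span an isotropic
sublattice. On it $Z(v)$ runs through $\Z+\Z\sigma$, and
$\|v\|^2=|Z(v)|^2/st$. By \eqref{null-eq} and \eqref{crude-eq}, it
contributes the stated limit. All other vectors have $\|v\|\ge c$ and
contribute $O(s)$.

(ii) Here $\|v\|^2=Vv_0^2+\|\lambda\|^2+v_4^2/V$, where $\|\lambda\|$
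does not depend on $V$. The vectors $(0,0,n)$ give the stated expansion,
by \eqref{null-eq}. The others contribute $O(V^{1/2})$.

In $\operatorname{Eis}_g$, the terms with $v_0=0$ and $\lambda\ne0$
contribute $\lesssim V^{1/2}\sum\|\lambda\|^{1-2g}$. If $v_0\ne0$, then
$v_4$ is determined by $v_0$ and $\lambda$, and these terms contribute
$O(1)$. So for $g\ge4$ we have
$\operatorname{Eis}_g=2\zeta(2g)V^g+O(V^{1/2})$, with no term of order
$V^{g-1}$.

(iii) For $v=(0,0,n)$, the weight $y^{3g-3}e^{-\pi yn^2/V}$ concentrates
at $y\sim3gV/\pi n^2$ as $g\to\infty$. The range $y\le\eps g$ is
negligible for small $\eps$, because $|h|\lesssim1/y$. So by
\eqref{h0-eq},
\[
L(v)\sim c_g\,(V/n^2)^g\,e^{-n^2/2V}.
\]
By \eqref{crude-eq}, the vectors with $\|v\|^2>2M/V$ contribute
$o(c_gV^g)$. For large $V$, the finitely many remaining vectors are of
the form $(0,0,n)$, and those with $n=\pm1$ dominate. The last assertion
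follows from Stirling's formula.
\end{proof}

\begin{remark}
Part (i) is the formula of \cite[Sec.\ 4]{OV} for the top instanton
number. Since $F=L$ as forms, the same proof gives the other instanton
numbers.
\end{remark}

\begin{remark}
The constant $c_2$ can be checked directly. For $g=2$ we have
$\Psi=\det(p,\eta)^2\,d\tau_{11}d\tau_{12}d\tau_{22}$, and replacing the
sum in \eqref{mu-eq} by an integral gives the density
$12(2\pi)^{-4}V^2(\det Y)^{-3}$. By Siegel's volume formula, the orbifold
integral of $(\det Y)^{-3}$ is $\pi^3/540$. The result is $V^2/720\pi$,
which equals $2c_2\zeta(4)V^2$.
\end{remark}

\end{document}
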